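\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\mathbb T}}
\def\LL{\mathscr{L}}
\def\F{\mathscr{F}}
\def\ee{\mathrm{e}}
\def\dtv{\mathrm{d_{tv}}}
\newcommand{\pa}[1]{\overset{\leftarrow}{#1}}

\begin{document}

\begin{center}
{\Large\bf A short proof of localization\\[4pt]
for slow biased walks on trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
{\slshape\bfseries Summary.}
Hu and Shi proved that, in the slow regime, the quenched
finite-dimensional distributions of the randomly biased walk on a
Galton--Watson tree are close in total variation to products of invariant
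probabilities of reflected walks. We give a short and elementary proof,
under the same assumptions. It uses no limit theorem for branching random
walks and no local time estimate, and it shows that the expected distance
at time $n$ is $O(\frac{(\log\log n)^3}{\log n})$.
\end{quote}

\section{Introduction}
\label{s:intro}

Consider a supercritical Galton--Watson tree $\T$ with root $\varnothing$,
in which each vertex $x$ carries a vector
$A(x)=(A_i(x),\,1\le i\le N(x))$ of positive numbers, one for each of its
$N(x)\ge0$ children. These vectors are independent copies of
$A=(A_1,\cdots,A_N)$. They form the environment $\omega$, whose law is
denoted by $\P$. We write $\pa x$ for the parent of $x$, give the root a
parent $\pa\varnothing\notin\T$, and set $\Lambda(x):=\sum_i A_i(x)$.

Under the quenched probability $P_\omega$, the biased walk $(X_n,\,n\ge0)$
starts at $\varnothing$. From $x\in\T$, it jumps to $\pa x$ with
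probability $\frac{1}{1+\Lambda(x)}$ and to the $i$-th child of $x$ with
probability $\frac{A_i(x)}{1+\Lambda(x)}$. From $\pa\varnothing$, it jumps
to $\varnothing$. Our standing assumptions are those of Hu and
Shi~\cite{HS}:
\begin{equation}\label{boundary}
\E\Big(\sum_{i=1}^N A_i\Big)=1,\qquad
\E\Big(\sum_{i=1}^N A_i\log A_i\Big)=0,
\end{equation}
and, for some $\delta>0$,
\begin{equation}\label{moments}
\E\Big(\sum_{i=1}^N A_i^{1+\delta}\Big)
+\E\Big(\sum_{i=1}^N A_i^{-\delta}\Big)+\E(N^{1+\delta})<\infty .
\end{equation}

The model goes back to Lyons and Pemantle~\cite{LP}. Under these
assumptions, when $\T$ is infinite, the walk is null recurrent
(\cite{LP}, Faraud~\cite{F}), and the largest generation it visits in $n$
steps is of order $(\log n)^3$ (Faraud, Hu and Shi~\cite{FHS}). The main
theorem of \cite{HS} says where the walk is at time $n$: its quenched law
is close to the invariant probability of the walk reflected at a suitable
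barrier, and its positions at macroscopically distinct times are
asymptotically independent.

The proof in \cite{HS} first determines the exact asymptotics of the total
mass of the invariant measure. This step relies on the positivity of the
limit of the derivative martingale (Biggins and Kyprianou~\cite{BK}), on
the Seneta--Heyde norming (A\"\i d\'ekon and Shi~\cite{AS}), and on
Madaule's convergence to the Brownian meander~\cite{M}. Covariance
estimates for edge local times then give a law of large numbers for the
local time at the root. A local limit theorem is deduced from it, and a
last-exit decomposition concludes. Boutaud and Maillard~\cite{BM} have
since simplified one of the inputs, the Seneta--Heyde norming, but we know
of no other proof of the theorem itself.

The proof below needs none of these steps. We show directly that moving
the barrier a little changes the total mass by a small \emph{fraction},
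without finding out how large that mass is. We then show that the
stationary reflected walk reaches the root quickly, which by reversibility
forces mixing. Apart from textbook material, the only result we quote is
the classical upper bound for the probability that a centered random walk
on the line stays above a given level (Fact~\ref{f:kozlov}).

\section{Reflecting barriers, and statement of results}
\label{s:results}

Let $|x|$ be the generation of $x$, with $|\pa\varnothing|:=-1$. For
$x,y\in\T$, the notation $x<y$ means that $x$ is a strict ancestor of $y$,
and $x\le y$ allows equality. The {\bf potential} is given by
$V(\varnothing):=0$ and $V(y):=V(x)-\log A_i(x)$ if $y$ is the $i$-th
child of $x$. Thus $(X_n)$ is the walk on the network in which the edge
$\{\pa x,x\}$ has conductance $\ee^{-V(x)}$. Put
$$
H(x):=\sum_{\varnothing<z\le x}\ee^{V(z)-V(x)},\qquad x\in\T,
$$
and, for $r>1$,
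$$
\T_r:=\{x\in\T:\ H(y)\le r,\ \forall y<x\},\qquad
\LL_r:=\{x\in\T_r:\ H(x)>r\},\qquad
Y_r:=\sum_{x\in\T_r}\ee^{-V(x)} .
$$
The set $\LL_r$ is the {\bf barrier} of \cite{HS}, and $\T_r$ is the tree
cut at this barrier. Both $\T_r$ and $Y_r$ are non-decreasing in $r$. We
have $Y_r\ge1$, and $Y_r<\infty$ a.s.\ by \eqref{EY} below.

By the edges of $\T_r$ we mean the edges $\{\pa x,x\}$ with $x\in\T_r$,
including $\{\pa\varnothing,\varnothing\}$. The walk on the network formed
by these edges is the walk reflected at $\LL_r$. Its quenched law is
written $P^{(r)}_x$ or $P^{(r)}_\mu$, according to whether it starts at a
vertex $x$ or with a law $\mu$. It is reversible with respect to the
probability
\begin{equation}\label{pi}
\pi_r:=\frac1{2Y_r}\sum_{x\in\T_r}\ee^{-V(x)}\,
(\delta_x+\delta_{\pa x}),
\end{equation}
which is the measure $\pi_r$ of \cite{HS}, written edge by edge. For an
integer $j$, let
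$$
\pi_{r,j}(x):=2\pi_r(x)\,{\bf 1}_{\{|x|\equiv j\ (\mathrm{mod}\ 2)\}},
\qquad\hbox{and}\qquad
\widetilde\pi_r:=\pi_{r,\lfloor r\rfloor}.
$$
These are probabilities, since every edge has one endpoint of each parity.
We write $\dtv(\mu,\nu):=\frac12\sum_x|\mu(x)-\nu(x)|$ and
$\P^*:=\P(\,\cdot\,|\,\T\hbox{ is infinite})$.

\begin{theorem}\label{t:main}
Assume \eqref{boundary} and \eqref{moments}. Let $\kappa\ge1$ and
$0<t_1<\cdots<t_\kappa\le1$, and put
$$
d_n:=\dtv\Big(P_\omega\{(X_{\lfloor t_1n\rfloor},\cdots,
X_{\lfloor t_\kappa n\rfloor})\in\bullet\},\
\bigotimes_{i=1}^\kappa\widetilde\pi_{t_in}\Big).
$$
Then $\E(d_n)=O\big(\frac{(\log\log n)^3}{\log n}\big)$ as $n\to\infty$.
In particular, $d_n\to0$ in $\P^*$-probability.
\end{theorem}

The last assertion is Theorem 2.1 of \cite{HS}. It follows from the first
because $\T$ is infinite with positive probability. We do not reprove the
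explicit limit law of $\frac{|X_n|}{(\log n)^2}$, which \cite{HS} derives
from the theorem together with finer information on the environment.

We deduce Theorem~\ref{t:main} from three propositions. The letter $c$
stands for a finite positive constant that may change from line to line.
Constants, and the meaning of ``large'', depend only on the law of $A$ and
on $\delta$ (and, in Section~\ref{s:main}, on $t_1,\cdots,t_\kappa$). We
set
$$
\beta:=\min\Big\{1,\ \frac{\delta^2}{1+2\delta}\Big\},\qquad
T_x:=\inf\{i\ge0:\ X_i=x\}.
$$

The first proposition says that the exact position of the barrier matters
little.

\begin{proposition}\label{p:ratio}
Assume \eqref{boundary} and \eqref{moments}. For all large $s$ and all
$r\in[s,s^2]$,
$$
\E\Big(\frac{Y_r-Y_s}{Y_s}\Big)\le
c\,\Big(1+\log\frac rs\Big)\frac{(\log\log s)^2}{\log s}.
$$
\end{proposition}

For $1<s\le r$, we have $Y_r\pi_r\ge Y_s\pi_s$ by \eqref{pi}, and
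therefore
\begin{equation}\label{compare}
\dtv(\pi_s,\pi_r)\le1-\frac{Y_s}{Y_r},\qquad
\dtv(\pi_{s,j},\pi_{r,j})\le1-\frac{Y_s}{Y_r}.
\end{equation}
The second proposition bounds the time needed to reach the root from
equilibrium. The third, which involves no randomness of the environment,
turns such a bound into mixing.

\begin{proposition}\label{p:hit}
Assume \eqref{boundary} and \eqref{moments}. For all large $s$, all
$r\ge s$ and all integers $b\ge2$,
$$
\E\big[P^{(r)}_{\pi_r}(T_\varnothing>b)\big]\le
3\,\E\Big(1-\frac{Y_s}{Y_r}\Big)+c\,\Big(\frac sb\Big)^{\beta}(\log s)^8 .
$$
\end{proposition}

\begin{proposition}\label{p:mix}
Fix $r>1$ and an environment with $Y_r<\infty$. For all integers $b\ge1$
and $m\ge2b$, and all $x\in\T_r\cup\{\pa\varnothing\}$,
$$
\dtv\big(P^{(r)}_x\{X_m\in\bullet\},\ \pi_{r,|x|+m}\big)\le
P^{(r)}_x(T_\varnothing>b)+2P^{(r)}_{\pi_r}(T_\varnothing>b)
+\frac bm\,(2Y_r)^{1/2}.
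$$
\end{proposition}

Several ingredients are taken from \cite{HS}, and are proved again here:
the use of two barriers whose parameters differ by a power of $\log n$,
the bound \eqref{EY}, the comparison \eqref{subtree} with subtrees, and
the estimate \eqref{step1} for hitting the barrier.
Proposition~\ref{p:mix} is a simple instance of the principle that hitting
times control mixing for reversible chains; see Aldous~\cite{A},
Oliveira~\cite{O} and Peres and Sousi~\cite{PS}. The role of the hitting
time of a single vertex of a tree appears in \cite{PS} and in Basu, Hermon
and Peres~\cite{BHP}.

The remaining sections are the following:

\medskip

\qquad$\bullet$ Section~\ref{s:prelim}, environment: preliminaries, and
moments of $Y_r$.

\qquad$\bullet$ Section~\ref{s:ratio}, environment: proof of
Proposition~\ref{p:ratio}.

\qquad$\bullet$ Section~\ref{s:walk}, biased walks: proofs of
Propositions~\ref{p:hit} and~\ref{p:mix}.

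\qquad$\bullet$ Section~\ref{s:main}, biased walks: proof of
Theorem~\ref{t:main}.

\section{Environment: preliminaries, and moments of $Y_r$}
\label{s:prelim}

Let $(S_k)$ be the random walk with $S_0=0$ and step law given by
$\E[f(S_1)]=\E[\sum_iA_if(-\log A_i)]$. It is centered by
\eqref{boundary}, and $\E(\ee^{\delta|S_1|})<\infty$ by \eqref{moments}.
Its variance is positive, for otherwise all the $A_i$ would equal $1$,
forcing $\E(N)=1$. Induction on $k$ gives the usual many-to-one formula:
for Borel $g\ge0$,
\begin{equation}\label{m2o}
\E\Big[\sum_{|x|=k}\ee^{-V(x)}g(V(x_1),\cdots,V(x_k))\Big]
=\E[g(S_1,\cdots,S_k)],
\end{equation}
where $x_i$ is the ancestor of $x$ in generation $i$.

\begin{fact}[Kozlov \cite{K}]\label{f:kozlov}
For a centered random walk with finite positive variance, there is a
constant $c$ such that
$\P(\min_{0\le j\le k}S_j\ge-a)\le c\,\frac{1+a}{(k+1)^{1/2}}$ for all
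$a\ge0$ and $k\ge0$.
\end{fact}

For $x\ne\varnothing$, we have $H(x)=1+\ee^{-[V(x)-V(\pa x)]}H(\pa x)$.
The counterpart of this recursion is the Markov chain
$H_k=1+\ee^{-(S_k-S_{k-1})}H_{k-1}$. We write $\P_h$ and $\E_h$ when it
starts at $H_0=h\ge0$, so that
\begin{equation}\label{Hk}
H_k=h\,\ee^{-S_k}+\sum_{j=1}^k\ee^{S_j-S_k}.
\end{equation}
Let $\tau_r:=\inf\{k\ge0:\ H_k>r\}$, and let $\F_k$ be the $\sigma$-field
generated by the vertices of generation at most $k$ and their potentials.
For $x\in\T_r$ with $|x|=k$, formula \eqref{m2o}, applied to the subtree
rooted at $x$, gives
\begin{align}
\E\Big[\sum_{y\in\T_r,\ y>x}\ee^{-V(y)}\,\Big|\,\F_k\Big]
&=\ee^{-V(x)}\sum_{j\ge1}\P_{H(x)}(\tau_r\ge j)
=\ee^{-V(x)}\,\E_{H(x)}(\tau_r),\label{bulk}\\
\E\Big[\sum_{y\in\LL_r,\ y\ge x,\ |y|=k+j}\ee^{-V(y)}\,\Big|\,\F_k\Big]
&=\ee^{-V(x)}\,\P_{H(x)}(\tau_r=j),\qquad j\ge0.\label{line}
\end{align}

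\begin{lemma}\label{l:tau}
For all large $r$ and all $s\in[1,r]$,
$$
\sup_{h\ge s}\E_h(\tau_r)\le c\,\Big(1+\log\frac rs\Big)\log r .
$$
In particular, for all large $r$,
\begin{equation}\label{EY}
\E(Y_r)=1+\E_0(\tau_r)\le c\,(\log r)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell:=\lceil(\log r)^2\rceil$. By the central limit theorem, there is
$q>0$ such that $\P(S_1-S_\ell>\log r)\ge q$ for all large $r$. On this
event $\tau_r\le\ell$, whatever the starting point. The Markov property
gives $\P_h(\tau_r>k+\ell)\le(1-q)\,\P_h(\tau_r>k)$, and hence
$$
\E_h(\tau_r)\le\frac1q\sum_{k=0}^{\ell-1}\P_h(\tau_r>k).
$$
If $h\ge s$ and $\tau_r>k$, then $\min_{j\le k}S_j\ge-\log\frac rs$ by
\eqref{Hk}. So Fact~\ref{f:kozlov} bounds the last sum by
$c\,(1+\log\frac rs)\,\ell^{1/2}$, as required. For \eqref{EY}, take
$x=\varnothing$ in \eqref{bulk}, and note that
$\E_0(\tau_r)=1+\E_1(\tau_r)$.
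\end{proof}

We also need a moment of order $p:=1+\beta$. For $x\in\T$ and $s>1$, let
$$
M(x):=\sum_{y\in\T_s,\ y\ge x}\ee^{-V(y)},
$$
and let $Y_s^{(x)}$ be defined as $Y_s$, but for the subtree rooted at $x$
with potential $V-V(x)$. Given $\F_k$, the variables $Y_s^{(x)}$, $|x|=k$,
are independent copies of $Y_s$. Moving the root to $x$ only removes terms
from the sums $H(y)$, $y\ge x$, so
\begin{equation}\label{subtree}
M(x)\le\ee^{-V(x)}\,Y_s^{(x)}.
\end{equation}

\begin{lemma}\label{l:moment}
For all large $s$, we have $\E(Y_s^{p})\le c\,s^\beta(\log s)^6$.
\end{lemma}

\begin{proof}
We use a recursion over generations, as is customary for multiplicative
cascades \cite{KP}. It rests on a weak form of an inequality of
Neveu~\cite{N}: for finitely many independent $\zeta_i\ge0$,
\begin{equation}\label{neveu}
\E\Big[\Big(\sum_i\zeta_i\Big)^p\,\Big]\le
\sum_i\E(\zeta_i^p)+\Big(\sum_i\E(\zeta_i)\Big)^p .
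\end{equation}
To see this, write $(\sum_i\zeta_i)^p\le
\sum_i\zeta_i\,[\zeta_i^\beta+(\sum_{j\ne i}\zeta_j)^\beta]$, then use
independence and Jensen's inequality. Note also that
$\E[\Lambda(\varnothing)^p]<\infty$. Indeed,
$G:=N^{1+\delta}+\sum_iA_i^{1+\delta}$ is integrable, H\"older's
inequality gives $\sum_iA_i\le G^{(1+2\delta)/(1+\delta)^2}$, and
$p\le\frac{(1+\delta)^2}{1+2\delta}$.

Fix $m\ge0$, and let $M_m(x)$ be the sum $M(x)$ restricted to $|y|\le m$.
For $x\in\T_s$ with $|x|=k\le m$,
$$
M_m(x)=\ee^{-V(x)}+\sum_{y:\ \pa y=x}M_m(y).
$$
Given $\F_{k+1}$, the terms on the right are independent. By
\eqref{subtree}, their conditional means add up to at most
$\ee^{-V(x)}(1+\Lambda(x))\,\E(Y_s)$. Hence, by \eqref{neveu},
$$
\E[M_m(x)^p\,|\,\F_{k+1}]\le
\sum_{y:\ \pa y=x}\E[M_m(y)^p\,|\,\F_{k+1}]
+2\,\ee^{-pV(x)}(1+\Lambda(x))^p\,[\E(Y_s)]^p .
$$
Put $u_k:=\E[\sum_{|x|=k}M_m(x)^p]$. Since $\Lambda(x)$ is independent of
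$\F_k$, summing over $x$ and using \eqref{m2o} gives
\begin{equation}\label{rec}
u_k\le u_{k+1}+c\,[\E(Y_s)]^p\,
\E_0\big[\ee^{-\beta S_k}{\bf 1}_{\{\tau_s\ge k\}}\big],
\qquad 0\le k\le m.
\end{equation}

If $\tau_s\ge k\ge2$, then $\ee^{S_1-S_{k-1}}\le H_{k-1}\le s$, so
$\ee^{-S_k}\le s\,\ee^{-S_1}\ee^{-(S_k-S_{k-1})}$. Under $\P_0$ we have
$H_1=1$, so the event $\{\tau_s\ge k\}$ involves neither the first nor the
$k$-th step of $S$. As $\beta\le\delta$, the last expectation in
\eqref{rec} is therefore at most $c\,s^\beta\,\P_0(\tau_s\ge k)$. This is
also true for $k\le1$, where $\P_0(\tau_s\ge k)=1$. Since $u_{m+1}=0$ and
$\sum_{k\ge0}\P_0(\tau_s\ge k)=\E(Y_s)$, we obtain
$$
\E[M_m(\varnothing)^p]=u_0\le c\,s^\beta\,[\E(Y_s)]^{p+1}.
$$
Let $m\to\infty$, and use \eqref{EY} and $p\le2$.
\end{proof}

\section{Environment: proof of Proposition \ref{p:ratio}}
\label{s:ratio}

The idea is to compare $Y_r-Y_s$ with the mass of a single generation of
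$\T_s$, and then to average over the first $K$ generations. Let
$$
\gamma:=\sup_{h\ge s}\E_h(\tau_r),\qquad
K:=\Big\lfloor\Big(\frac{\log s}{6\log\log s}\Big)^2\Big\rfloor,\qquad
W_k:=\sum_{x\in\T_s,\ |x|=k}\ee^{-V(x)} .
$$
In view of Lemma~\ref{l:tau}, it suffices to prove that
\begin{equation}\label{goal}
\E\Big(\frac{Y_r-Y_s}{Y_s}\Big)\le c\,\frac\gamma K .
\end{equation}

Each vertex of $\T_r\setminus\T_s$ has exactly one strict ancestor in
$\LL_s$, so
$$
Y_r-Y_s=\sum_{x\in\LL_s}\ \sum_{y\in\T_r,\ y>x}\ee^{-V(y)}
=\Delta_1+\Delta_2,
$$
where $\Delta_1$ collects the terms with $|x|\le K$, and $\Delta_2$ those
with $|x|>K$. For $x\in\LL_s$ we have $H(x)>s$. By \eqref{bulk}, the
inner sum thus has conditional mean at most $\gamma\,\ee^{-V(x)}$ given
$\F_{|x|}$.

\medskip

{\bf (i) The term $\Delta_1$.} By \eqref{line},
$\E(\Delta_1)\le\gamma\,\P_0(\tau_s\le K)$. Let $\lambda:=K^{-1/2}$.
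Since $S_1$ is centered and has an exponential moment,
$\E(\ee^{-\lambda S_1})\le\ee^{c/K}$ for large $s$. As $\lambda\le1$, this
gives
$\E_0(H_k^\lambda)\le\sum_{j=1}^k\E(\ee^{\lambda(S_j-S_k)})\le cK$ for
$k\le K$. Moreover $s^\lambda\ge(\log s)^6\ge K^3$. By Markov's
inequality, $\P_0(\tau_s\le K)\le cK^2s^{-\lambda}\le\frac cK$. Since
$Y_s\ge1$, we get $\E(\Delta_1/Y_s)\le c\,\gamma/K$.

\medskip

{\bf (ii) The term $\Delta_2$.} Let $1\le k\le K$. Every $x\in\LL_s$ with
$|x|>K$ descends from a vertex of $\T_s$ in generation $k$. Applying
\eqref{line} at these vertices, we get
$$
\E(\Delta_2\,|\,\F_k)\le
\gamma\,\E\Big[\sum_{x\in\LL_s,\ |x|>K}\ee^{-V(x)}\,\Big|\,\F_k\Big]
\le\gamma\,W_k .
$$
Now $W_k$ is $\F_k$-measurable, and $\Delta_2=0$ if $W_k=0$. So
$\E(\Delta_2/W_k)\le\gamma$, with the convention $0/0:=0$. On the event
$\{\Delta_2>0\}$, all of $W_1,\cdots,W_K$ are positive, and their sum is
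at most $Y_s$. The inequality between harmonic and arithmetic means then
gives $\frac1{Y_s}\le\frac1{K^2}\sum_{k=1}^K\frac1{W_k}$. Consequently,
$$
\E\Big(\frac{\Delta_2}{Y_s}\Big)\le
\frac1{K^2}\sum_{k=1}^K\E\Big(\frac{\Delta_2}{W_k}\Big)\le\frac\gamma K .
$$
This proves \eqref{goal}, and the proposition.\qed

\section{Biased walks: proofs of Propositions \ref{p:hit} and \ref{p:mix}}
\label{s:walk}

We recall Kac's formula and the formula for escape probabilities, in the
form they take on a tree. For background, see \cite[Chapter~2]{LyP}.

\begin{fact}\label{f:network}
Consider the walk on a locally finite tree whose edges have positive
conductances with finite sum $C$. Let $C_x$ be the sum of the conductances
at $x$. Then the walk is positive recurrent, and:

{\rm(i)} the mean return time to $x$ is $2C/C_x$;

{\rm(ii)} an excursion from $x$ visits $y\ne x$ with probability
$1/(C_xR_{x,y})$, where $R_{x,y}$ is the sum of the inverse conductances
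along the path from $x$ to $y$.
\end{fact}

\begin{proof}[Proof of Proposition \ref{p:hit}]
We start with the walk reflected at the {\bf nearer barrier} $\LL_s$. For
$z\in\T_s$, apply Fact~\ref{f:network}(i) at $\pa z$, in the network
formed by the edges $\{\pa y,y\}$ with $y\in\T_s$, $y\ge z$. With
\eqref{subtree}, this gives
$$
1+E^{(s)}_z(T_{\pa z})=2\,\ee^{V(z)}M(z)\le2\,Y_s^{(z)}.
$$
Hence $E^{(s)}_x(T_\varnothing)\le2\sum_{\varnothing<z\le x}Y_s^{(z)}$ for
$x\in\T_s$. By Markov's inequality, the bound $\min\{1,v\}\le v^\beta$ and
the subadditivity of $v\mapsto v^\beta$,
$$
P^{(s)}_x\Big(T_\varnothing>\frac b2\Big)\le
\Big(\frac4b\Big)^\beta\sum_{\varnothing<z\le x}(Y_s^{(z)})^\beta .
$$
For $x=\pa\varnothing$, the probability on the left is $0$. We integrate
with respect to $\pi_s$, noting that
$\pi_s\{x:x\ge z\}\le M(z)/Y_s\le\ee^{-V(z)}Y_s^{(z)}$. This yields
\begin{equation}\label{near}
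\begin{split}
\E\Big[P^{(s)}_{\pi_s}\Big(T_\varnothing>\frac b2\Big)\Big]
&\le\Big(\frac4b\Big)^\beta\,
\E\Big[\sum_{z\in\T_s}\ee^{-V(z)}(Y_s^{(z)})^{p}\Big]\\
&=\Big(\frac4b\Big)^\beta\,\E(Y_s)\,\E(Y_s^p)
\le c\,\Big(\frac sb\Big)^\beta(\log s)^8,
\end{split}
\end{equation}
by the branching property, \eqref{EY} and Lemma~\ref{l:moment}.

We now pass to the {\bf farther barrier} $\LL_r$. Put
$\eta:=1-\frac{Y_s}{Y_r}$. Call a step \emph{inner} if it crosses an edge
of $\T_s$, and \emph{outer} otherwise. Let $J$ be the number of inner
steps up to time $T_\varnothing$. If $T_\varnothing>b$, then either at
least $\frac b2$ of the first $b$ steps are outer, or $J>\frac b2$.

Under $P^{(r)}_{\pi_r}$, any given step crosses the edge $\{\pa x,x\}$ of
$\T_r$ with probability $\ee^{-V(x)}/Y_r$, so it is outer with probability
$\eta$. By Markov's inequality, the first alternative has probability at
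most $2\eta$.

For the second alternative, we replace the initial law $\pi_r$ by $\pi_s$,
at a cost of at most $\eta$ by \eqref{compare}. The outer steps then form
excursions beyond $\LL_s$. Each of them ends at the vertex where it began,
because the walk is recurrent and lives on a tree. By the strong Markov
property, erasing them leaves a walk with law $P^{(s)}_{\pi_s}$, which
first hits $\varnothing$ at time $J$. Therefore
$$
P^{(r)}_{\pi_r}(T_\varnothing>b)\le
3\eta+P^{(s)}_{\pi_s}\Big(T_\varnothing>\frac b2\Big),
$$
and \eqref{near} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mix}]
The transition operator $Q$ of the reflected walk is a self-adjoint
contraction of $L^2(\pi_r)$. The law
$\mu_i:=P^{(r)}_\varnothing\{X_i\in\bullet\}$ has density $Q^if$ with
respect to $\pi_r$, where
$f:={\bf 1}_{\{\varnothing\}}/\pi_r(\varnothing)$ satisfies
$\|f\|_2^2=1/\pi_r(\varnothing)\le2Y_r$. For $i\ge1$, we have
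$|v|^i(1-v^2)\le\frac2i$ on $[-1,1]$. So, by the Cauchy--Schwarz
inequality and the spectral theorem,
$$
\dtv(\mu_i,\mu_{i+2})\le\frac12\,\|Q^i(I-Q^2)f\|_2
\le\frac{(2Y_r)^{1/2}}{i}.
$$
Adding at most $\frac b2$ such bounds, each with $i\ge\frac m2$, we get
\begin{equation}\label{shift}
\dtv(\mu_{m-k},\mu_{m-l})\le\frac bm\,(2Y_r)^{1/2}
\qquad\hbox{for $k,l\in[0,b]$ of the same parity.}
\end{equation}

Take two independent reflected walks, started at $x$ and at a vertex $y$
with $|y|\equiv|x|$ (mod~$2$). Their hitting times of $\varnothing$ have
the same parity. Given that these times are $k\le b$ and $l\le b$, the
positions at time $m$ have laws $\mu_{m-k}$ and $\mu_{m-l}$. By
\eqref{shift} and the convexity of $\dtv$,
$$
\dtv\big(Q^m(x,\cdot),\,Q^m(y,\cdot)\big)\le
P^{(r)}_x(T_\varnothing>b)+P^{(r)}_y(T_\varnothing>b)
+\frac bm\,(2Y_r)^{1/2}.
$$
Now average over $y$ with law $\pi_{r,|x|}$. Since
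$\pi_{r,|x|}Q^m=\pi_{r,|x|+m}$ and $\pi_{r,|x|}\le2\pi_r$, the proposition
follows.
\end{proof}

\section{Biased walks: proof of Theorem \ref{t:main}}
\label{s:main}

Put $n_0:=0$, $n_i:=\lfloor t_in\rfloor$ and $m_i:=n_i-n_{i-1}$ for
$1\le i\le\kappa$. We choose
$$
r:=n\log n,\qquad b:=\Big\lceil\frac n{(\log n)^2}\Big\rceil,\qquad
s:=\frac b{(\log n)^{9/\beta}} .
$$
Let $n$ be large, so that $s\le t_1n$, $r\le s^2$ and $m_i\ge2b$ for all
$i$. There are four error terms:
$$
\varepsilon_1:=\frac nr\sum_{x\in\LL_r}\ee^{-V(x)},\qquad
\varepsilon_2:=\frac{b\,(2Y_r)^{1/2}}{\min_im_i},\qquad
\varepsilon_3:=1-\frac{Y_s}{Y_r},\qquad
\varepsilon_4:=P^{(r)}_{\pi_r}(T_\varnothing>b).
$$
The first two have expectation at most $\frac c{\log n}$, by \eqref{line}
and \eqref{EY} respectively. Since $\log\frac rs\le c\log\log n$ and
$(s/b)^\beta=(\log n)^{-9}$, the last two have expectation at most
$c\,\frac{(\log\log n)^3}{\log n}$, by Propositions~\ref{p:ratio}
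and~\ref{p:hit}. It is therefore enough to show that
\begin{equation}\label{final}
d_n\le\varepsilon_1+\kappa\,(\varepsilon_2+\varepsilon_3+4\varepsilon_4).
\end{equation}
Let $\nu_i$ be the law of $(X_{n_1},\cdots,X_{n_i})$ under
$P^{(r)}_\varnothing$, and let
$\Pi_i:=\pi_{r,n_1}\otimes\cdots\otimes\pi_{r,n_i}$.

\medskip

{\bf (i) Adding the barrier.} The original and the reflected walks can be
coupled so as to agree until they hit $\LL_r$. If this happens by time
$n$, it happens during one of the first $n$ excursions of the reflected
walk from $\varnothing$. For $x\in\LL_r$, we have
$R_{\varnothing,x}=H(x)\,\ee^{V(x)}>r\,\ee^{V(x)}$, while
$C_\varnothing\ge1$. By Fact~\ref{f:network}(ii), a given excursion visits
$x$ with probability at most $\ee^{-V(x)}/r$. Thus
\begin{equation}\label{step1}
\dtv\big(P_\omega\{(X_{n_1},\cdots,X_{n_\kappa})\in\bullet\},\
\nu_\kappa\big)\le\varepsilon_1 .
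\end{equation}

{\bf (ii) Mixing.} Proposition~\ref{p:mix} with $x=\varnothing$ gives
$\dtv(\nu_1,\Pi_1)\le\varepsilon_2+2\varepsilon_4$. For $i\ge2$, the
Markov property at time $n_{i-1}$ and the triangle inequality give
$$
\dtv(\nu_i,\Pi_i)\le\dtv(\nu_{i-1},\Pi_{i-1})
+\sum_x\pi_{r,n_{i-1}}(x)\,
\dtv\big(P^{(r)}_x\{X_{m_i}\in\bullet\},\ \pi_{r,n_i}\big).
$$
Only vertices with $|x|\equiv n_{i-1}$ (mod~$2$) contribute, and
$\pi_{r,n_{i-1}}\le2\pi_r$. So Proposition~\ref{p:mix} bounds the sum by
$\varepsilon_2+4\varepsilon_4$. Hence
\begin{equation}\label{step2}
\dtv(\nu_\kappa,\Pi_\kappa)\le\kappa\,(\varepsilon_2+4\varepsilon_4).
\end{equation}

{\bf (iii) Moving the barrier.} We have
$\widetilde\pi_{t_in}=\pi_{t_in,\,n_i}$ and $s\le t_in\le r$. By
\eqref{compare},
\begin{equation}\label{step3}
\dtv\Big(\Pi_\kappa,\ \bigotimes_{i=1}^\kappa\widetilde\pi_{t_in}\Big)
\le\sum_{i=1}^\kappa\Big(1-\frac{Y_{t_in}}{Y_r}\Big)
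\le\kappa\,\varepsilon_3 .
\end{equation}
Adding \eqref{step1}, \eqref{step2} and \eqref{step3} gives \eqref{final},
and Theorem~\ref{t:main} follows.\qed

\end{document}
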